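\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}_{c}}
\newcommand{\Cac}{C^{\mathrm{ac}}_{e,\mathrm{cdl}}}

\title{A Short Proof of the Wiener-Hopf Factorization for Arithmetic Brownian
Motion with Time-Dependent Coefficients}
\author{Claude}
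\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{tabular}{l@{\ \ }p{350pt}}
\hline\\[-.2em]
\textsc{Abstract:} & We give a short, self-contained proof of the Wiener-Hopf
factorization of Bielecki, Cheng and Gong for Brownian motion with
time-dependent drift and volatility. The proof rests on two properties of an
explicit Gaussian potential: the passage operators shift its space variable,
and it has a kink of known size at the origin. The argument applies to bounded
measurable coefficients with volatility bounded away from zero. It also shows
that the range condition assumed in the original theorem always
holds.\\[.5em]
\textsc{Keywords:} & Wiener-Hopf factorization, additive process, passage time,
heat potential, Volterra equation, Feller semigroup\\[.5em]
\textsc{MSC2020:} & 60G51, 60J35, 60J65, 45D05\\[1em]
\hline
\end{tabular}}

\section{Introduction}

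In this paper we give a new proof of the Wiener-Hopf factorization (WHf) that
Bielecki, Cheng and Gong \cite[Theorem 2.9]{BCG} established for a Brownian
motion $\varphi$ whose drift $v$ and volatility $\sigma$ are deterministic
functions of time.

We first recall the classical result. Let $X$ be a real L\'evy process with
running supremum $\overline X$ and running infimum $\underline X$, and let
$\mathbf e_c$ be an independent exponential time of rate $c$. Then
(cf.\ \cite[Section 45]{Sato})
\begin{equation}\label{eq:classical}
\bE\big(e^{i\xi X_{\mathbf e_c}}\big)
=\bE\big(e^{i\xi\overline X_{\mathbf e_c}}\big)\,
 \bE\big(e^{i\xi\underline X_{\mathbf e_c}}\big),\qquad \xi\in\bR .
\end{equation}
This identity depends on stationarity of increments, which $\varphi$ lacks. Its
replacement in \cite{BCG} expresses
$\bE\int_s^\tau u(\varphi_t)h(t)\sigma^2(t)\,dt$, for a stopping time $\tau$,
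through three families of operators acting on functions of time. Two of them,
$\cP^+_\ell$ and $\cP^-_\ell$, are given by the laws of the upward and downward
passage times. The third is the semigroup $(\cP_y)$ generated by the sum
$\Gamma$ of the derivatives of $\cP^+_\ell$ and $\cP^-_\ell$ at $\ell=0$.

The proof in \cite{BCG}, which is the only one we know of, has several stages.
It builds a time-homogeneous Markov family, proves the Feller property of
$(\cP^\pm_\ell)$, derives quadratic ``noisy Wiener-Hopf'' equations for their
generators, and applies a generalized It\^o formula to a regularized functional.
Separate approximation arguments give the continuity of the kernel of $\Gamma$
and the positive maximum principle. Density of the range of $\lambda-\Gamma$ is
a hypothesis there, verified for piecewise constant coefficients.

We need none of these steps. With $p(s,t,\cdot)$ the Gaussian density of
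$\varphi_t-\varphi_s$, consider
\begin{equation}\label{eq:G}
G_h(s,x):=\frac12\int_s^\infty p(s,t,x)\,h(t)\,\sigma^2(t)\,dt,
\qquad (Uh)(s):=G_h(s,0).
\end{equation}
A continuous path must reach a level before it can spend time beyond it. This
gives $G_h(\cdot,\pm\ell)=\cP^\pm_\ell Uh$. For Lipschitz $h$ with compact
support it follows that
\begin{equation}\label{eq:idea}
(\Gamma Uh)(s)
=\lim_{\ell\to0+}\frac{G_h(s,\ell)+G_h(s,-\ell)-2G_h(s,0)}{\ell}=-h(s),
\end{equation}
where the limit is evaluated by a change of variables. From \eqref{eq:idea} we
obtain both the range condition and the identity $\int_0^\infty\cP_yh\,dy=Uh$.
The factorization is then the strong Markov property at $\tau$. Beyond standard
facts on integration, martingales and semigroups, we quote only the
Hille-Yosida-Ray theorem.

The ingredients have a long history. The function $G_h$ is a single-layer heat
potential, and the second equality in \eqref{eq:idea} is a form of its classical
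jump relation (cf.\ \cite[Chapter 14]{Cannon}). To construct the kernel of
$\Gamma$ we use a first-passage equation of the type introduced by Fortet
\cite{Fortet}; see Peskir \cite{Peskir}. Passing from such an equation to one of
the second kind, and solving it by a series, is a familiar technique for
passage densities \cite{BNR,DW}. Boundary derivatives of passage probabilities
are studied under smoothness assumptions in \cite{DKS,LB}. For Markov additive
processes, the link between first passage and occupation densities is exploited
in \cite{IP}. Remark \ref{rem:debt} lists what we take from \cite{BCG} itself.

Section \ref{sec:setup} contains the definitions and statements. Section
\ref{sec:aux} proves three lemmas, and Section \ref{sec:proof} deduces the main
result. Section \ref{sec:example} treats constant coefficients as an example.
The appendix shows that $\Gamma$ is well defined, so that no result of
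\cite{BCG} is assumed.

\section{Setup and the Main Result}\label{sec:setup}

\subsection{Basic Setup}

Let $\bF=(\sF_t)_{t\in\bR_+}$ be a filtration on $(\Omega,\sF,\bP)$ satisfying
the usual conditions, where $\bR_+=[0,\infty)$, and let $W$ be a standard
$\bF$-Brownian motion. Following the notation of \cite{BCG}, put
\[
\varphi_t(s,a):=a+\int_s^tv(r)\,dr+\int_s^t\sigma(r)\,dW_r,\qquad
0\le s\le t,\quad a\in\bR,
\]
and $\varphi_t(s):=\varphi_t(s,0)$. For $\ell\ge0$, the passage times and
passage operators are
\[
\tau^\pm_{\pm\ell}(s):=\inf\{t\ge s:\pm\varphi_t(s)\ge\ell\},\qquad
(\cP^\pm_\ell f)(s):=\bE\big(f(\tau^\pm_{\pm\ell}(s))\big).
\]
Here $f$ is bounded and Borel, $\inf\emptyset=\infty$, and $f(\infty):=0$.

All the function spaces below consist of real functions on $\bR_+$.
\begin{itemize}
\item $C_0$ is the space of continuous functions vanishing at infinity, with the
norm $\|\cdot\|_\infty$.
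\item $\Lip$ is the space of Lipschitz functions with compact support.
\item $E:=L^1\cap L^3$, with the norm $\|g\|_E:=\|g\|_{L^1}+\|g\|_{L^3}$.
\item $\sD$ is the space of functions $f(t)=-\int_t^\infty g_f(r)\,dr$ with
$g_f\in E$.
\item $\Cac$ is the space of $f\in\sD$ for which $g_f$ is c\`adl\`ag and decays
exponentially.
\end{itemize}
Note that $\Lip\subset\sD\subset C_0$, that $C_0\cap L^1\subset E$, and that
$\Lip$ is dense in both $C_0$ and $E$. The exponent $3$ is chosen so that
H\"older's inequality on $(s,s+1)$ gives
\begin{equation}\label{eq:holder}
\int_s^\infty\big(1+(t-s)^{-1/2}\big)|g(t)|\,dt\le3\|g\|_E,\qquad s\in\bR_+ .
\end{equation}
A \emph{Feller semigroup} is a strongly continuous semigroup of positive
contractions on $C_0$.

\subsection{Assumptions and Preliminaries}

The following is our only assumption, and it is in force throughout.

\begin{assumption}\label{ass}
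The functions $v$ and $\sigma$ are Borel, $v$ is bounded, and
$0<\underline\sigma\le\sigma\le\overline\sigma<\infty$ for some constants
$\underline\sigma$ and $\overline\sigma$.
\end{assumption}

The letter $K$ denotes finite constants that depend only on $\|v\|_\infty$,
$\underline\sigma$ and $\overline\sigma$. For $s<t$, the variable $\varphi_t(s)$
is Gaussian with mean $m(s,t):=\int_s^tv(r)\,dr$ and variance
$w(s,t):=\int_s^t\sigma^2(r)\,dr$. Its density satisfies
\begin{equation}\label{eq:p}
p(s,t,x)=\frac{1}{\sqrt{2\pi w(s,t)}}
\exp\Big(-\frac{(x-m(s,t))^2}{2w(s,t)}\Big)\le\frac{K}{\sqrt{t-s}} .
\end{equation}
We write $p(s,t):=p(s,t,0)$. By \eqref{eq:holder}, \eqref{eq:p} and dominated
convergence, formula \eqref{eq:G} defines for every $h\in E$ a function $G_h$
that is continuous in $x$ and satisfies
\begin{equation}\label{eq:Gbound}
|G_h(s,x)|\le K\|h\|_E,\qquad (s,x)\in\bR_+\times\bR .
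\end{equation}

The next two results introduce $\Gamma$. They are proved in Appendix
\ref{sec:app}.

\begin{proposition}\label{prop:gamma}
For $\ell>0$ and $0\le s<t$, let
$q^\pm_\ell(s,t):=\ell^{-1}\bP(\tau^\pm_{\pm\ell}(s)>t)$. Then
$q^\pm_\ell(s,t)\le K(1+(t-s)^{-1/2})$, and the limits
$\gamma^\pm(s,t):=\lim_{\ell\to0+}q^\pm_\ell(s,t)$ exist.
\end{proposition}

We may therefore set $\gamma:=\gamma^++\gamma^-$ and
\[
(\Gamma f)(s):=\int_s^\infty g_f(t)\,\gamma(s,t)\,dt,\qquad
f\in\sD,\quad s\in\bR_+ .
\]

\begin{lemma}\label{lem:Gamma}
If $f\in\sD$, then $\Gamma f\in C_0$,
$\|f\|_\infty+\|\Gamma f\|_\infty\le K\|g_f\|_E$, and
\begin{equation}\label{eq:quotient}
(\Gamma f)(s)=\lim_{\ell\to0+}
\frac{(\cP^+_\ell f)(s)+(\cP^-_\ell f)(s)-2f(s)}{\ell},\qquad s\in\bR_+ .
\end{equation}
\end{lemma}

The third family of operators comes from the following proposition, proved in
Section \ref{sec:proofgen}.

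\begin{proposition}\label{prop:gen}\leavevmode
\begin{itemize}
\item[(i)] For every $\lambda>0$, the set $(\lambda-\Gamma)\Cac$ is dense in
$C_0$. The restriction of $\Gamma$ to $\Cac$ is closable, and its closure
$\overline\Gamma$ generates a Feller semigroup $(\cP_y)_{y\in\bR_+}$.
\item[(ii)] For every $h\in C_0\cap L^1$, the integral $\int_0^L\cP_yh\,dy$
converges uniformly as $L\to\infty$, and its limit is
$\int_0^\infty\cP_yh\,dy=Uh$.
\end{itemize}
\end{proposition}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds. Let $(s,a)\in\bR_+\times\bR$, let
$h\in C_0\cap L^1$, and let $u:\bR\to\bR$ be a Borel function such that
\begin{equation}\label{eq:integrable}
\bE\bigg(\int_s^\infty\big|u(\varphi_t(s,a))h(t)\big|\,dt\bigg)<\infty .
\end{equation}
Then, for every $\bF$-stopping time $\tau$ with values in $[s,\infty]$,
\begin{align}
&\bE\bigg(\int_s^\tau u(\varphi_t(s,a))h(t)\sigma^2(t)\,dt\bigg)\notag\\
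&\quad=2\int_0^\infty u(a+\ell)
   \Big(\cP^+_\ell\!\int_0^\infty\!\cP_yh\,dy\Big)(s)\,d\ell
 +2\int_0^\infty u(a-\ell)
   \Big(\cP^-_\ell\!\int_0^\infty\!\cP_yh\,dy\Big)(s)\,d\ell\notag\\
&\qquad-2\,\bE\bigg(\1_{\{\tau<\infty\}}\int_0^\infty u(\varphi_\tau(s,a)+\ell)
   \Big(\cP^+_\ell\!\int_0^\infty\!\cP_yh\,dy\Big)(\tau)\,d\ell\bigg)\notag\\
&\qquad-2\,\bE\bigg(\1_{\{\tau<\infty\}}\int_0^\infty u(\varphi_\tau(s,a)-\ell)
   \Big(\cP^-_\ell\!\int_0^\infty\!\cP_yh\,dy\Big)(\tau)\,d\ell\bigg).
\label{eq:main}
\end{align}
\end{theorem}

The proof is given in Section \ref{sec:proofmain}.

\subsection{Comments on the Main Result}

\begin{remark}[Comparison of hypotheses]
The operators $\cP^\pm_\ell$ and $\cP_y$ and the identity \eqref{eq:main} are
those of \cite[Theorem 2.9]{BCG}. That theorem assumes in addition that $v$ and
$\sigma$ are c\`adl\`ag, that $u$ is continuous, that $h$ decays exponentially,
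and that $(\lambda-\Gamma)\Cac$ is dense for some $\lambda>0$. It is thus a
special case of Theorem \ref{thm:main}. Whether the last hypothesis is automatic
was left open in \cite[Remark 2.6]{BCG}. Proposition \ref{prop:gen} (i) shows
that it is. The noisy Wiener-Hopf equations \cite[Theorem 4.1]{BCG} are a
separate result, which we neither use nor reprove.
\end{remark}

\begin{remark}[Ideas taken from the original paper]\label{rem:debt}
The construction of $(\cP_y)$ by the Hille-Yosida-Ray theorem follows
\cite{BCG}, as does the short computation behind \eqref{eq:quotient}.
Conditioning at a passage time appears in the heuristic local time argument of
\cite[Remark 2.12]{BCG}. In \cite[Remark 2.13]{BCG}, the relation
$U\Gamma f=-f$ is in effect derived \emph{from} the factorization. We go the
other way: we prove $\Gamma Uh=-h$ directly and deduce the factorization.
\end{remark}

\section{Auxiliaries}\label{sec:aux}

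Nothing in this section involves $\gamma$ or $\Gamma$.

\subsection{Two Properties of the Potential}

We use the strong Markov property in the following form. If $\tau\ge s$ is a
stopping time and $t>s$, then
\begin{equation}\label{eq:markov}
\bP\big(\varphi_t(s)-\varphi_\tau(s)\in dx\,\big|\,\sF_\tau\big)
=p(\tau,t,x)\,dx\quad\text{on }\{\tau<t\}.
\end{equation}
This follows by optional stopping of the bounded martingales
$\exp\big(i\xi(\varphi_r(s)-m(s,r))+\xi^2w(s,r)/2\big)$, $r\in[s,t]$, where
$\xi\in\bR$. For Borel $u\ge0$ and $0\le h\in E$, \eqref{eq:markov} and
Tonelli's theorem give
\begin{equation}\label{eq:occupation}
\bE\bigg(\int_\tau^\infty u(\varphi_t(s,a))h(t)\sigma^2(t)\,dt\bigg)
=2\,\bE\bigg(\1_{\{\tau<\infty\}}\int_\bR
u(\varphi_\tau(s,a)+x)\,G_h(\tau,x)\,dx\bigg).
\end{equation}

\begin{lemma}\label{lem:shift}
For $h\in E$ and $s,\ell\in\bR_+$, we have
$G_h(s,\pm\ell)=(\cP^\pm_\ell Uh)(s)$.
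\end{lemma}

\begin{proof}
By linearity we may assume $h\ge0$. Let $\eta:=\tau^+_\ell(s)$, $a=0$ and
$u=\1_{(\ell,\ell+\varepsilon)}$. Since $u(\varphi_t(s))=0$ for $t<\eta$, the
left side of \eqref{eq:occupation} is the same for $\tau=s$ as for $\tau=\eta$.
Since $\varphi_\eta(s)=\ell$ on $\{\eta<\infty\}$, we get
\[
\int_0^\varepsilon G_h(s,\ell+x)\,dx
=\bE\bigg(\1_{\{\eta<\infty\}}\int_0^\varepsilon G_h(\eta,x)\,dx\bigg).
\]
Divide by $\varepsilon$ and let $\varepsilon\to0+$, recalling that $G_h$ is
bounded and continuous in $x$. For the minus sign, use
$\eta=\tau^-_{-\ell}(s)$ and $u=\1_{(-\ell-\varepsilon,-\ell)}$.
\end{proof}

\begin{lemma}\label{lem:kink}
The operator $U$ maps $\Lip$ into $\Lip$, and $E$ into $C_0$. For $h\in\Lip$ and
$s\in\bR_+$,
\begin{equation}\label{eq:kink}
\lim_{\ell\to0+}\frac{G_h(s,\ell)+G_h(s,-\ell)-2G_h(s,0)}{\ell}=-h(s).
\end{equation}
\end{lemma}

\begin{proof}
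Let $h\in\Lip$ vanish on $[T,\infty)$. We take the variance $r=w(s,t)$ as the
variable of integration in \eqref{eq:G}. Define $\theta(s,r)$ by
$w(0,\theta(s,r))=w(0,s)+r$, and put $\mu(s,r):=m(s,\theta(s,r))$. As
$w(0,\cdot)$ is a bi-Lipschitz bijection of $\bR_+$, both $\theta$ and $\mu$ are
Lipschitz on $\bR_+^2$. Moreover, $\theta(s,0)=s$ and $|\mu(s,r)|\le Kr$. The
substitution gives
\begin{equation}\label{eq:clock}
G_h(s,x)=\frac12\int_0^\infty e^{-x^2/(2r)+x\mu(s,r)/r}\,
\frac{\psi(s,r)}{\sqrt{2\pi r}}\,dr,\qquad
\psi(s,r):=e^{-\mu(s,r)^2/(2r)}\,h(\theta(s,r)).
\end{equation}
The function $\psi$ is bounded, vanishes unless $s<T$ and
$r<\overline\sigma^2T$, and satisfies $\psi(s,0+)=h(s)$. It is Lipschitz in $s$,
uniformly in $r$, because
\[
\frac{|\mu(s,r)^2-\mu(s',r)^2|}{2r}\le K\,|\mu(s,r)-\mu(s',r)| .
\]
Taking $x=0$ in \eqref{eq:clock} shows that $Uh\in\Lip$. By \eqref{eq:Gbound}
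and the density of $\Lip$ in $E$, it follows that $U$ maps $E$ into $C_0$.

By \eqref{eq:clock}, the numerator in \eqref{eq:kink} equals
\[
\int_0^\infty\Big(e^{-\ell^2/(2r)}\cosh\frac{\ell\mu(s,r)}{r}-1\Big)
\frac{\psi(s,r)}{\sqrt{2\pi r}}\,dr .
\]
Since $|\mu(s,r)/r|\le K$, replacing the hyperbolic cosine by $1$ causes an
error $O(\ell^2)$. After the substitution $r=\ell^2/z^2$, the quotient in
\eqref{eq:kink} therefore becomes
\[
-\sqrt{\frac2\pi}\int_0^\infty\frac{1-e^{-z^2/2}}{z^2}\,
\psi\Big(s,\frac{\ell^2}{z^2}\Big)\,dz+O(\ell).
\]
Integration by parts gives
$\int_0^\infty z^{-2}(1-e^{-z^2/2})\,dz=\int_0^\infty e^{-z^2/2}\,dz
=\sqrt{\pi/2}$. Hence \eqref{eq:kink} follows by dominated convergence.
\end{proof}

\subsection{Iterated Volterra Kernels}

A \emph{kernel} is a Borel function on $\{(s,t):0\le s<t\}$. We write
$(j*k)(s,t):=\int_s^tj(s,r)k(r,t)\,dr$, and $k^{*n}$ for the $n$-fold product of
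$k$ with itself. The following estimate is standard.

\begin{lemma}\label{lem:volterra}
Suppose that $|k(s,t)|\le A(t-s)^{-1/2}$. Then
$|k^{*n}(s,t)|\le c_n(t-s)^{n/2-1}$ for $n\ge1$, where the $c_n$ depend only on
$A$ and $\sum_nc_nT^{n/2}<\infty$ for every $T>0$.
\end{lemma}

\begin{proof}
The bound holds by induction, with $c_1=A$ and
$c_{n+1}=Ac_n\int_0^1y^{n/2-1}(1-y)^{-1/2}\,dy$. The integral tends to $0$ as
$n\to\infty$, so the series converges by the ratio test.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:gen}}\label{sec:proofgen}

Let $h\in\Lip$. By Lemma \ref{lem:kink} we have $Uh\in\Lip\subset\sD$, so
\eqref{eq:quotient} applies to $f=Uh$. By Lemma \ref{lem:shift}, the quotient in
\eqref{eq:quotient} is then the quotient in \eqref{eq:kink}. Thus
\begin{equation}\label{eq:key}
\Gamma Uh=-h,\qquad h\in\Lip .
\end{equation}

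\medskip\noindent\textbf{(i)}
We use the Hille-Yosida-Ray theorem \cite[Chapter 4, Theorem 2.2]{EK}. It states
that a densely defined linear operator $A$ on $C_0$ is closable, and that its
closure generates a Feller semigroup, provided that
\begin{itemize}
\item[(a)] $(Af)(s_0)\le0$ whenever $f$ is in the domain and
$f(s_0)=\sup f\ge0$;
\item[(b)] $\lambda-A$ has dense range for some $\lambda>0$.
\end{itemize}
We apply it to $\Gamma$ on $\sD$. If $f(s_0)=\sup f\ge0$, then
$(\cP^\pm_\ell f)(s_0)\le f(s_0)$, so (a) follows from \eqref{eq:quotient}.

For (b), fix any $\lambda,T>0$, and let $B_T$ be the Banach space of functions
in $C_0$ that vanish on $[T,\infty)$. The operator $\lambda U$ maps $B_T$ into
itself and has kernel $\frac\lambda2p(s,t)\sigma^2(t)$. By \eqref{eq:p} and
Lemma \ref{lem:volterra}, the norm of $(\lambda U)^n$ on $B_T$ is at most
$2c_nT^{n/2}$, which is summable. Hence $I+\lambda U$ is an isomorphism of
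$B_T$, and it maps the dense subspace $\Lip\cap B_T$ onto a dense subspace. But
by \eqref{eq:key},
\[
(I+\lambda U)h=(\lambda-\Gamma)Uh\in(\lambda-\Gamma)\sD,\qquad h\in\Lip .
\]
So the closure of $(\lambda-\Gamma)\sD$ contains every $B_T$, and therefore
equals $C_0$.

Finally, let $f\in\sD$ and approximate $g_f$ in $E$ by elements of $\Lip$. The
bound in Lemma \ref{lem:Gamma} shows that the graph of $\Gamma$ over $\Cac$ is
dense in its graph over $\sD$. The two domains thus give the same closure
$\overline\Gamma$, and $(\lambda-\Gamma)\Cac$ is dense as well.

\medskip\noindent\textbf{(ii)}
Let $h\in C_0\cap L^1$. By cutting off and interpolating linearly, choose
$h_n\in\Lip$ converging to $h$ uniformly and in $L^1$, hence in $E$. By
\eqref{eq:Gbound} and \eqref{eq:key}, $Uh_n\to Uh$ and $\Gamma Uh_n\to-h$
uniformly. So $Uh$ lies in the domain of $\overline\Gamma$, with
$\overline\Gamma Uh=-h$. Integrating $\frac{d}{dy}\cP_yUh=-\cP_yh$, we obtain
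\begin{equation}\label{eq:dynkin}
\int_0^L\cP_yh\,dy=Uh-\cP_LUh,\qquad L>0 .
\end{equation}

It remains to show that $\|\cP_LUh\|_\infty\to0$. The averages
$M_L:=L^{-1}\int_0^L\cP_y\,dy$ are contractions. By \eqref{eq:dynkin} they tend
strongly to $0$ on the dense subspace $C_0\cap L^1$, hence on all of $C_0$. By
linearity we may assume $h\ge0$. Then $Uh\ge0$, and \eqref{eq:dynkin} shows that
$\cP_LUh$ is nonincreasing in $L$. Therefore $0\le\cP_LUh\le M_LUh$, and the
right side tends to $0$ uniformly. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

The hypotheses remain true when $u$ and $h$ are replaced by their positive or
negative parts. So it suffices to prove \eqref{eq:main}, with all its terms
finite, for $u,h\ge0$. By Lemma \ref{lem:shift} and Proposition
\ref{prop:gen} (ii),
\[
G_h(t,\pm\ell)=\Big(\cP^\pm_\ell\int_0^\infty\cP_yh\,dy\Big)(t),
\qquad t,\ell\in\bR_+ .
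\]
Insert this into \eqref{eq:occupation}, splitting the integral over $\bR$ at
$0$. For the stopping time $s$, the right side of \eqref{eq:occupation} becomes
the sum of the first two terms on the right of \eqref{eq:main}. For the stopping
time $\tau$, it becomes the sum of the two terms subtracted there. Both sums are
finite by \eqref{eq:integrable}. Subtracting the second identity from the first
gives \eqref{eq:main}. \qed

\section{Example}\label{sec:example}

Let $v$ and $\sigma$ be constant, $X_t=\varphi_t(0)$, and $h(t)=e^{-ct}$ with
$c>0$. Put $\kappa_\pm:=(\sqrt{v^2+2c\sigma^2}\mp v)/\sigma^2$, so that
$\kappa_+\kappa_-=2c/\sigma^2$. The Laplace transform in time of the Gaussian
density gives
\[
G_h(s,\pm\ell)=\frac{e^{-\kappa_\pm\ell}}{\kappa_++\kappa_-}\,h(s).
\]
Thus $Uh=h/(\kappa_++\kappa_-)$, and Lemma \ref{lem:shift} yields
$\cP^\pm_\ell h=e^{-\kappa_\pm\ell}h$. At $s=0$ this says that
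$\overline X_{\mathbf e_c}$ and $-\underline X_{\mathbf e_c}$ are exponential
with rates $\kappa_+$ and $\kappa_-$. Applying \eqref{eq:main} with $s=a=0$ and
$\tau=\infty$ to the real and imaginary parts of $u(x)=e^{i\xi x}$, we find
\[
\bE\big(e^{i\xi X_{\mathbf e_c}}\big)
=\frac{\kappa_+\kappa_-}{\kappa_++\kappa_-}
\Big(\frac1{\kappa_+-i\xi}+\frac1{\kappa_-+i\xi}\Big)
=\frac{\kappa_+}{\kappa_+-i\xi}\cdot\frac{\kappa_-}{\kappa_-+i\xi},
\]
which is the classical WHf \eqref{eq:classical}.

\appendix
\section{Additional Proofs}\label{sec:app}

The proofs below rely on Section \ref{sec:aux}, but not on Section
\ref{sec:proof}.

\subsection{Proof of Proposition \ref{prop:gamma}}

Fix $t>0$, and let $\Phi$ be the standard normal distribution function. The
function
\[
r\mapsto2\,\bP(\varphi_r(r)<\varphi_t(r))
=2\,\Phi\Big(m(r,t)\big/\sqrt{w(r,t)}\Big)
\]
is locally Lipschitz on $[0,t)$ and tends to $1$ as $r\to t-$. Its derivative is
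almost everywhere equal to
\[
k(r,t):=p(r,t)\Big(\sigma^2(r)\frac{m(r,t)}{w(r,t)}-2v(r)\Big),
\]
and $|k(r,t)|\le K(t-r)^{-1/2}$ by \eqref{eq:p}. Hence
\begin{equation}\label{eq:sign}
2\,\bP(\varphi_t(r)>0)=1-\int_r^tk(y,t)\,dy,\qquad0\le r<t .
\end{equation}

Let $s<t$, $\ell>0$ and $\eta:=\tau^+_\ell(s)$. The event
$\{\varphi_t(s)>\ell\}$ occurs exactly when $\eta<t$ and
$\varphi_t(s)-\varphi_\eta(s)>0$. Also,
$\bP(\eta=t)\le\bP(\varphi_t(s)=\ell)=0$. So \eqref{eq:markov}, \eqref{eq:sign}
and Fubini's theorem give
\[
2\,\bP(\varphi_t(s)>\ell)
=\bE\bigg(\1_{\{\eta<t\}}\Big(1-\int_\eta^tk(y,t)\,dy\Big)\bigg)
=\bP(\eta\le t)-\int_s^t\bP(\eta\le y)\,k(y,t)\,dy .
\]
Subtract this from \eqref{eq:sign} at $r=s$ and divide by $\ell$. We obtain the
plus case of
\begin{equation}\label{eq:second}
q^\pm_\ell=b^\pm_\ell\pm q^\pm_\ell*k,\qquad\text{where}\quad
b^\pm_\ell(s,t):=\frac2\ell\int_0^\ell p(s,t,\pm x)\,dx .
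\end{equation}
The minus case follows on replacing $(v,W)$ by $(-v,-W)$, which turns $k$ into
$-k$.

Now iterate \eqref{eq:second}. Since $0\le q^\pm_\ell\le1/\ell$, the remainder
$q^\pm_\ell*(\pm k)^{*n}$ tends to $0$ pointwise by Lemma \ref{lem:volterra}.
Therefore
\begin{equation}\label{eq:series}
q^\pm_\ell=b^\pm_\ell+b^\pm_\ell*R^\pm,\qquad\text{where}\quad
R^\pm:=\sum_{n\ge1}(\pm k)^{*n}.
\end{equation}
By the same lemma, for $t-s\le T$ the last series is dominated by
$K_T(t-s)^{-1/2}$, with $K_T:=\sum_nc_nT^{(n-1)/2}$.

By \eqref{eq:p} we have $0\le b^\pm_\ell(s,t)\le K(t-s)^{-1/2}$. Since
$\int_s^t(r-s)^{-1/2}(t-r)^{-1/2}\,dr=\pi$, formula \eqref{eq:series} gives the
asserted bound on $q^\pm_\ell(s,t)$ for $t-s\le1$. The bound extends to all
$t>s$ because $q^\pm_\ell(s,\cdot)$ is nonincreasing. Finally,
$b^\pm_\ell(s,t)\to2p(s,t)$ as $\ell\to0+$. By dominated convergence in
\eqref{eq:series}, the limits $\gamma^\pm$ exist and are given by
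\begin{equation}\label{eq:gammaseries}
\gamma^\pm=2p+2p*R^\pm .
\end{equation}
This proves the proposition. \qed

\subsection{Proof of Lemma \ref{lem:Gamma}}

The norm bound follows from Proposition \ref{prop:gamma} and \eqref{eq:holder}.
For every $\eta\in[s,\infty]$ we have
$f(\eta)-f(s)=\int_s^\infty g_f(t)\1_{\{\eta>t\}}\,dt$. Hence, by Fubini's
theorem,
\[
\frac{(\cP^\pm_\ell f)(s)-f(s)}{\ell}
=\int_s^\infty g_f(t)\,q^\pm_\ell(s,t)\,dt .
\]
Now \eqref{eq:quotient} follows from Proposition \ref{prop:gamma},
\eqref{eq:holder} and dominated convergence.

By the norm bound and density, it suffices to prove $\Gamma f\in C_0$ when
$g_f\in\Lip$. In that case \eqref{eq:gammaseries} and Fubini's theorem give
$\Gamma f=U\widetilde g$, where
\[
\widetilde g(r):=\frac{4}{\sigma^2(r)}
\bigg(2g_f(r)+\int_r^\infty(R^++R^-)(r,t)\,g_f(t)\,dt\bigg).
\]
This function is bounded and has compact support, so it belongs to $E$. Thus
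$\Gamma f\in C_0$ by Lemma \ref{lem:kink}. \qed

\begin{thebibliography}{99}

\bibitem{BCG}
T.~R. Bielecki, Z.~Cheng and R.~Gong.
Wiener-Hopf factorization for arithmetic Brownian motion with time-dependent
drift and volatility. arXiv:2006.01887. Statement numbers refer to the version
dated August 1, 2022.

\bibitem{BNR}
A.~Buonocore, A.~G. Nobile and L.~M. Ricciardi.
A new integral equation for the evaluation of first-passage-time probability
densities. \emph{Adv. Appl. Probab.} 19 (1987), 784--800.

\bibitem{Cannon}
J.~R. Cannon. \emph{The One-Dimensional Heat Equation}. Addison-Wesley, 1984.

\bibitem{DKS}
J.~Detemple, Y.~Kitapbayev and D.~Shabalin.
On the first hitting time problems for diffusion processes: local time-space
approach. arXiv:2608.13732, 2026.

\bibitem{DW}
J.~Durbin and D.~Williams.
The first-passage density of the Brownian motion process to a curved boundary.
\emph{J. Appl. Probab.} 29 (1992), 291--304.

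\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Fortet}
R.~Fortet.
Les fonctions al\'eatoires du type de Markoff associ\'ees \`a certaines
\'equations lin\'eaires aux d\'eriv\'ees partielles du type parabolique.
\emph{J. Math. Pures Appl.} 22 (1943), 177--243.

\bibitem{IP}
J.~Ivanovs and Z.~Palmowski.
Occupation densities in solving exit problems for Markov additive processes and
their reflections. \emph{Stochastic Process. Appl.} 122 (2012), 3342--3360.

\bibitem{LB}
V.~Liang and K.~Borovkov.
On time-dependent boundary crossing probabilities of diffusion processes as
differentiable functionals of the boundary. arXiv:2401.16787, 2024.

\bibitem{Peskir}
G.~Peskir.
On integral equations arising in the first-passage problem for Brownian motion.
\emph{J. Integral Equations Appl.} 14 (2002), 397--423.

\bibitem{Sato}
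K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
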